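\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\def\BF{\mathbb{F}}\def\BL{\mathbb{L}}\def\BN{\mathbb{N}}\def\BR{\mathbb{R}}\def\BZ{\mathbb{Z}}
\def\CA{\mathcal{A}}\def\CC{\mathcal{C}}\def\CD{\mathcal{D}}\def\CE{\mathcal{E}}
\def\CH{\mathcal{H}}\def\CK{\mathcal{K}}\def\CL{\mathcal{L}}\def\CM{\mathcal{M}}\def\CT{\mathcal{T}}
\def\fN{\mathfrak{N}}\def\fX{\mathfrak{X}}\def\fY{\mathfrak{Y}}\def\fZ{\mathfrak{Z}}
\def\UU{\mathscr{U}}\def\nn{\BN^I}
\def\bk{\boldsymbol{k}}\def\bm{\boldsymbol{m}}\def\bn{\boldsymbol{n}}\def\bp{\boldsymbol{p}}
\def\bv{\boldsymbol{v}}\def\bw{\boldsymbol{w}}\def\bs{\boldsymbol{\varsigma}}\def\bz{\boldsymbol{0}}
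\def\se{\mathsf{e}}\def\sff{\mathsf{f}}\def\nil{\mathrm{nil}}\def\vac{|0\rangle}
\def\wb{\wedge^\bullet}\def\wo{\,\widehat{\otimes}\,}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\sdet}{sdet}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Attr}{Attr}\DeclareMathOperator{\Kos}{Kos}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\arr}{arr}\DeclareMathOperator{\gl}{gl}

\begin{document}

\title[Integral quantum loop groups and stable envelopes]{Integral quantum loop groups and $K$-theoretic stable envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, in terms of Hall algebras, the algebra generated over $\BZ[q^{\pm 1/2},t_e^{\pm1}]$ by the matrix coefficients of the $K$-theoretic $R$-matrices of a quiver. Its positive half is generated by the tautological classes on the preprojective stacks. It becomes the double $K$-theoretic Hall algebra over every ring in which all $1-q^n$ are invertible, and this condition cannot be dropped.
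\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a finite quiver $Q$ with vertices $I$ and edges $E$, possibly with loops and parallel edges. Let $T$ be the torus which rescales the edges of $Q$ and the symplectic form of the Nakajima varieties $\CM_{\bv,\bw}$, and write
$$
\BL=\Rep_T=\BZ[q^{\pm\frac12},t_e^{\pm1}]_{e\in E},\qquad \BF=\mathrm{Frac}(\BL).
$$
If $T_{\bw}$ denotes the maximal torus of the framing group, we consider the non-localized $K$-theory groups
$$
K(\bw)=\bigoplus_{\bv\in\nn}K_{T\times T_{\bw}}(\CM_{\bv,\bw}).
$$
Two algebras act on the spaces $K(\bw)\otimes\BF$. One is the double $\CA$ of the preprojective $K$-theoretic Hall algebra (\cite{SV1,YZ}). The other is the quantum loop group defined by stable envelopes (\cite{MO,OS}). Negu\c{t} proved that they are isomorphic, conditionally on a conjectural coproduct formula (\cite[Theorem 1.8]{N}), and asked what happens for integral forms. In this paper we compare them over $\BL$, and hence over an arbitrary commutative $\BL$-algebra $\Bbbk$.

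\subsection{}
On the Hall side we have three $\BL$-algebras, recalled in Section \ref{sec:hall}.
\begin{itemize}[leftmargin=*]
\item $\CH^+=\bigoplus_{\bn}K_T(\fY_{\bn})$ is the Hall algebra of the stacks of representations of the preprojective algebra. It acts on $K(\bw)$ by raising operators $\se(h)$.
\item $\CH^-=\bigoplus_{\bn}K_T(\fN_{\bn})$ is the opposite Hall algebra of the substacks of nilpotent representations. It acts by lowering operators $\sff(h)$.
\item $\CH^0$ is the polynomial ring over $\BL[q^{\pm v_i/2},q^{\pm w_i/2}]_{i\in I}$ in the symbols $\wedge^kV_i$, $\wedge^kV_i^\vee$, $\wedge^kW_i$, $\wedge^kW_i^\vee$, for $i\in I$ and $k\geq1$. It acts by multiplication.
\end{itemize}
On the other side, let
$$
\UU\subset\prod_{\bw\in\nn}\End(K(\bw))
$$
be the $\BL$-algebra generated by the matrix coefficients of the $R$-matrices, taken in the lattices $K(\bw^{\mathrm{aux}})$, and by the usual central elements (Definition \ref{def:u}). We write $\UU_{\Bbbk}$ for the $\Bbbk$-algebra generated by the same operators on the modules $K(\bw)\otimes\Bbbk$.

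\begin{theorem}\label{thm:ring}
Suppose that $1-q^n$ is invertible in $\Bbbk$ for all $n\geq1$. Then the map
\begin{equation}\label{eqn:main}
\CH^-\otimes\CH^0\otimes\CH^+\otimes\Bbbk\longrightarrow\prod_{\bw\in\nn}\End(K(\bw)\otimes\Bbbk),\qquad h'\otimes c\otimes h\mapsto\sff(h')\,c\,\se(h)
\end{equation}
is injective, and its image is $\UU_{\Bbbk}$.
\end{theorem}

For $\Bbbk=\BF$, the theorem says that $\UU_{\BF}$ is the image of $\CA$, which acts faithfully by \cite[Proposition 2.17]{N}. This is the isomorphism of \cite{N}, with no conjecture assumed.

The theorem also covers fields of any characteristic and arbitrary values of the $t_e$, as long as $q$ is not a root of unity. In particular, let $T'\subset T$ be any subtorus on which $q$ is non-trivial. We have $K_{T'}(-)=K_T(-)\otimes\Rep_{T'}$ (see \cite{Me}), and stable envelopes restrict to stable envelopes. Taking $\Bbbk=\mathrm{Frac}(\Rep_{T'})$ thus gives the $T'$-equivariant isomorphism, without the positivity assumption of \cite[Remark 2.4]{N}.

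\subsection{}
Over $\BL$ itself the answer is different. Let $\CD^0\subset\CH^0$ be the subalgebra generated by the coefficients of the expansions at $y=0$ and $y=\infty$ of
\begin{equation}\label{eqn:cartan}
q^{\frac{v_i}2}\wb\left(\frac{(1-q)V_i}{y}\right)\qquad\text{and}\qquad q^{\frac{w_i}2}\wb\left(\frac{(1-q)W_i}{y}\right).
\end{equation}
In Section \ref{sec:windows} we show that each of $\CH^\pm$ has a smallest \emph{admissible} subalgebra $\CD^\pm$. Admissibility is a condition on the coproduct of the Hall algebra, and does not involve stable envelopes.

\begin{theorem}\label{thm:integral}
For every quiver and every slope of the stable envelopes, the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We have $\UU=\sff(\CD^-)\cdot\CD^0\cdot\se(\CD^+)$. The three factors are the intersections of $\UU$ with $\sff(\CH^-)\otimes\BF$, $\CH^0\otimes\BF$ and $\se(\CH^+)\otimes\BF$.
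\item The algebra $\CD^+$ is generated by the tautological classes $g\cdot[\mathcal{O}^{\mathrm{vir}}_{\fY_{\bn}}]$, for all $\bn\in\nn$ and all representations $g$ of $G_{\bn}=\prod_iGL_{n_i}$.
\item Each quotient $\CH^\pm_{\bn}/\CD^\pm_{\bn}$ is annihilated by a product of factors $1-q^k$.
\end{enumerate}
\end{theorem}

Jindal and Negu\c{t} proved in \cite[Section 2]{JN1} that the classes in (b) generate the loop-nilpotent $K$-theoretic Hall algebra, which they relate to Coulomb branches. So, up to the customary twist of the product by line bundles, the positive half of $\UU$ is the loop-nilpotent Hall algebra. It is strictly smaller than $\se(\CH^+)$, by the next result.

\begin{proposition}\label{prop:sharp}
Suppose that $\Bbbk$ maps to a field in which $q$ has finite order $\ell$, and in which $t_e^\ell\neq1$ for all loops $e$ at some vertex $i$. Then $\UU_{\Bbbk}$ does not contain $\se(\CH^+_{\ell\bs^i})$.
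\end{proposition}

This applies to $\Bbbk=\BL$ for every quiver. If $Q$ has a vertex without loops, it shows that the hypothesis of Theorem \ref{thm:ring} is necessary as well as sufficient.

\subsection{}
The proofs proceed in four steps.

\medskip\noindent\textbf{Step 1:} Every class on a Nakajima variety has a distinguished lift to the stack of all framed representations. Splitting an unframed summand off this lift produces a unitriangular matrix $J$ with entries in the Hall algebra (Proposition \ref{prop:window}).

\medskip\noindent\textbf{Step 2:} We compare the expansions of $J$ at $0$ and at $\infty$. This determines the algebra generated by its coefficients (Proposition \ref{prop:generate}), and shows that the Hall algebra acts faithfully on vacuum vectors (Proposition \ref{prop:vacuum}).

\medskip\noindent\textbf{Step 3:} Stable envelopes are Hall products with the lifts of Step 1. Hence $J$ is a factor in the Gauss decomposition of the $R$-matrix (Propositions \ref{prop:stab} and \ref{prop:gauss}).

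\medskip\noindent\textbf{Step 4:} Gaussian elimination gives the triangular decomposition of $\UU$, and localization in the framing torus gives the injectivity of \eqref{eqn:main}.

\subsection{}
The cohomological analogue of the isomorphism was proved in \cite{BD,SV2}. In $K$-theory, the closest earlier work is that of Zhu \cite{Z}, who proves the isomorphism over $\BF$ unconditionally, as Hopf algebras, by comparing slope and wall subalgebras. The case $\Bbbk=\BF$ of Theorem \ref{thm:ring} is therefore his, and the nilpotent Hall algebra already appears as the negative half in his paper. He also states an isomorphism over $\BZ[q^{\pm1},t_e^{\pm1}]$ between the Hall double and an integral form of the quantum loop group, compatible with the actions. By Proposition \ref{prop:sharp}, such a statement is false for the algebra $\UU$ generated by integral matrix coefficients, so it can only hold for a larger lattice. We use no result of \cite{Z}.

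Theorem \ref{thm:integral} has antecedents in finite type. The RTT integral form in type $A$ was studied in \cite{FT}. For Dynkin quivers, \cite{JN2} identifies the loop-nilpotent cohomological Hall algebra in terms of the Drinfeld--Gavarini dual of the Yangian.

Several ideas in our proof are borrowed. The lifts in Step 1 are the $K$-classes of the windows of \cite{HL}, that is, the nonabelian stable envelopes of \cite{AO,O}. Formulas for stable envelopes as Hall products appear in \cite{B,BD,COZZ}. The passage from $R$-matrices to currents by Gauss decomposition goes back to \cite{DF}. We prove the integral versions that we need.

One point remains open. Over $\BL$, we describe $\CD^-$ by a minimality property and by recursively computable generators, but we have no closed formula for generators comparable to Theorem \ref{thm:integral}(b).

\subsection{}
We write $K_G(-)$ for the Grothendieck group of equivariant coherent sheaves. For a closed substack of a smooth stack, we regard it as $K$-theory with supports, so that it can be pulled back along maps of smooth stacks. Unadorned tensor products are over $\BL$. The standard basis of $\nn$ is $\bs^i$, and $\bm<\bn$ means that $\bn-\bm\in\nn\setminus\bz$.

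For vector bundles, $U/U'$ stands for $U\otimes U'^\vee$, and we put
$$
\wb(U)=\sum_k(-1)^k\wedge^kU,\qquad \sdet U=(-1)^{\rk U}\det U,\qquad \psi(U)=q^{\frac{\rk U}2}\frac{\wb(U)}{\wb(qU)}.
$$
These operations are extended multiplicatively to formal differences. They satisfy
$$
\wb(U)=\sdet(U)\wb(U^\vee)\qquad\text{and}\qquad\psi(q^{-1}U)=\psi(U^\vee)^{-1}.
$$
The series in \eqref{eqn:cartan} are $\psi(V_i/y)$ and $\psi(W_i/y)$.

\section{Framed Hall algebras and Nakajima quiver varieties}\label{sec:hall}

\subsection{}
We follow the conventions of \cite{N}. Let $M_{\bv,\bw}$ be the vector space of maps
$$
X_e:t_eV_i\to V_j,\quad Y_e:\tfrac q{t_e}V_j\to V_i,\quad A_i:W_i\to V_i,\quad B_i:qV_i\to W_i,
$$
for all edges $e:i\to j$ and all vertices $i$. Here $\dim V=\bv$, $\dim W=\bw$, and the prefactors record the action of $T$. With $\mu=\sum_e[X_e,Y_e]+\sum_iA_iB_i$, consider the stacks
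$$
\fX_{\bv,\bw}=[M_{\bv,\bw}/G_{\bv}]\ \supset\ \fY_{\bv,\bw}=[\mu^{-1}(0)/G_{\bv}]\ \supset\ \fN_{\bv,\bw}.
$$
The last one is the locus where all homogeneous $G_{\bv}$-invariants of positive degree vanish. We omit $\bw$ when it is $\bz$, and we then denote the tautological bundles by $\CK_i$ instead of $V_i$.

A representation is \textbf{stable} if $V$ is generated by $A(W)$ under the maps $X_e,Y_e$. The stable loci in $\fY_{\bv,\bw}$ and $\fN_{\bv,\bw}$ are the smooth variety $\CM_{\bv,\bw}$ and a projective subvariety $\CL_{\bv,\bw}$. Put
$$
\CH(\bw)=\bigoplus_{\bv}K_{T\times T_{\bw}}(\fY_{\bv,\bw}),\qquad \CH^{\nil}(\bw)=\bigoplus_{\bv}K_{T\times T_{\bw}}(\fN_{\bv,\bw}),
$$
and define $K^{\nil}(\bw)$ in the same way from the varieties $\CL_{\bv,\bw}$. These are modules over $\BL_{\bw}=\Rep_{T\times T_{\bw}}=\BL[u_{ia}^{\pm1}]$. We abbreviate $\CH=\CH(\bz)$ and $\CH^{\nil}=\CH^{\nil}(\bz)$.

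The superscript $\flat$ means that a statement holds both with and without ``nil''. Restriction to the stable locus is a surjection
$$
\res:\CH^\flat(\bw)\to K^\flat(\bw).
$$
We write $1_{\bw}$ for the unit class in dimension $\bv=\bz$, and $\vac=\res(1_{\bw})$. Rescaling $V$ and $W$ simultaneously acts trivially on $M_{\bv,\bw}$. So all these groups carry a $\BZ$-grading, called the \textbf{degree}, in which $V_i$ and $u_{ia}$ have degree $1$.

For $g\in\Rep_{T\times T_{\bw}\times G_{\bv}}$, define the \textbf{tautological class}
$$
\tau_g=g\cdot\Kos(\mu)\in\CH(\bw)_{\bv},
$$
where $\Kos$ denotes the Koszul complex of a section. For $\bw=\bz$, these are the classes in Theorem \ref{thm:integral}(b). Since $\mu$ is a regular section on the stable locus, we have $\res(\tau_g)=g(V)$.

\begin{proposition}[\cite{Nak,MN}]\label{prop:facts}
\ 
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The $\BL_{\bw}$-modules $K(\bw)_{\bv}$ and $K^{\nil}(\bw)_{\bv}$ are free of finite rank, with homogeneous bases, and the Euler characteristic is a perfect pairing $(\cdot,\cdot)$ between them. The K\"unneth formula holds for the product of $\CM_{\bv,\bw}$ or $\CL_{\bv,\bw}$ with any quotient stack.
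\item The classes $g(V)$ span $K(\bw)_{\bv}$.
\end{enumerate}
\end{proposition}

Part (a) follows from \cite[Section 7.3]{Nak}, whose argument also applies in the presence of loops. Choose a one-parameter subgroup of $T$ on which all $t_e$ and $q/t_e$ have positive weight. Its fixed components are projective, and $\CM_{\bv,\bw}$ and $\CL_{\bv,\bw}$ are unions of the attracting and repelling affine bundles over them. The diagonal of each component is cut out by the invariant part of the bundle in \cite[Proposition 2.20]{N}, so its class is a sum of external products. The assertions then hold for the components by \cite[Theorem 5.6.1]{CG}, and they pass to $\CM_{\bv,\bw}$ and $\CL_{\bv,\bw}$ through localization sequences, which split.

Part (b) is Kirwan surjectivity. Its equivariant $K$-theoretic form is only indicated in \cite{MN}, so we explain how it follows from the main construction of that paper. McGerty and Nevins embed $\CM=\CM_{\bv,\bw}$ as an open subset of a projective quiver moduli space $\overline{\CM}$. They cut out the graph of the embedding by a section of a vector bundle $\CE$ of rank $\dim\CM$ on $\CM\times\overline{\CM}$. This bundle is the cohomology of a complex of external products whose factors on $\CM$ are tautological bundles. All of these are built from the arrows of the quiver, so they are $T\times T_{\bw}$-equivariant. If $\bar\beta$ extends $\beta\in K(\bw)_{\bv}$ to $\overline{\CM}$, then $\beta=\mathrm{pr}_{\CM*}(\wb(\CE^\vee)\cdot\bar\beta)$, which has the form $g(V)$. Part (b) is not used in the proof of Theorem \ref{thm:ring}.

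\subsection{}
A \textbf{direction} is a cocharacter $\gamma$ of $T_{\bw}$ whose weights on $W$ are all non-zero. For an $\BL$-module $N$, let $N((u))_\gamma$ be the module of formal series in the $u_{ia}^{\pm1}$ with coefficients in $N$, having finitely many monomials of $\gamma$-weight below any given bound. We set
$$
K^\flat(\bw)\wo N=K^\flat(\bw)\otimes_{\BL_{\bw}}N((u))_\gamma .
$$
An element of this module \textbf{has coefficients} in a submodule $N'\subset N$ if it lies in $K^\flat(\bw)\wo N'$. We use the same language for matrices. The directions $\pm(1,\dots,1)$ are denoted by $\pm$. They correspond to expansion at $u=0$ and at $u=\infty$.

\begin{lemma}\label{lem:local}
Let $\bw=\bw_1+\dots+\bw_r$, and suppose that no weight of $\gamma$ occurs in two different summands. Then restriction to direct sums
$$
\iota^*:K^\flat(\bw)\to K^\flat(\bw_1)\otimes\dots\otimes K^\flat(\bw_r)
$$
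becomes an isomorphism over $\BL((u))_\gamma$. If $U$ is a vector bundle on $\CM_{\bv,\bw}$ whose restriction to the $\gamma$-fixed locus has no zero weights, then $\wb(U)$ is invertible over $\BL((u))_\gamma$.
\end{lemma}

\begin{proof}
First take the finest such decomposition, so that $\iota$ is the inclusion of the $\gamma$-fixed locus. On that locus, $\wb$ of a bundle with non-zero weights is a unit times $1+(\text{terms of positive weight})$, so it is invertible. Applied to the conormal bundle, this shows that $\iota^*\iota_*$ is invertible. The source and target of $\iota^*$ are free, and have the same rank in each dimension vector by the localization theorem. So $\iota^*$ is invertible, and the statement about $U$ follows. For a general decomposition, apply this to $\bw$ and to each $\bw_j$.
\end{proof}

\subsection{}
For two framed representations $a=(V^a,W^a)$ and $b=(V^b,W^b)$, put
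$$
\pi(a,b)=\sum_{e:i\to j}\frac{t_eV^a_i}{V^b_j}-\sum_i\frac{V^a_i}{V^b_i}+\sum_i\frac{W^a_i}{V^b_i},\qquad \nu(a,b)=\pi(a,b)+q\,\pi(b,a)^\vee .
$$
The class $\nu(a,a)$ is the cotangent bundle of $\CM_{\bv,\bw}$. The two opposite polarizations of \cite{N} are
$$
\varepsilon(a,b)=\sdet\big(q^{-\frac12}\pi(b,a)\big),\qquad \varepsilon'(a,b)=\sdet\big(q^{\frac12}\pi(a,b)^\vee\big).
$$
We put $\zeta=\varepsilon\cdot\wb(\nu)$ and $\zeta'=\varepsilon'\cdot\wb(\nu)$. These expressions are multiplicative in each argument, and a direct calculation gives
\begin{gather}
\zeta(a,b)\,\zeta'(b,a)=\wb\big(\nu(a,b)+\nu(b,a)\big),\label{eqn:zeta 1}\\
\frac{\zeta(a,b)}{\zeta(b,a)}=\frac{\zeta'(a,b)}{\zeta'(b,a)}=\psi\big(\pi(a,b)^\vee+q^{-1}\pi(b,a)\big).\label{eqn:zeta 2}
\end{gather}

Fix a decomposition $W=W^a\oplus W^b$. Let $\fZ$ be the stack of extensions $0\to a\to(V,W)\to b\to0$, with no moment map imposed. It has a smooth map $r$ to $\fX_{\bv^a,\bw^a}\times\fX_{\bv^b,\bw^b}$ and a proper map $p$ to $\fX_{\bv,\bw}$. Over $r^{-1}(\fY_{\bv^a,\bw^a}\times\fY_{\bv^b,\bw^b})$, the moment map is a section $\mu^+$ of $\bigoplus_i\Hom(qV_i^b,V_i^a)$. The \textbf{Hall product} is the associative operation
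$$
\CH(\bw^a)\otimes\CH(\bw^b)\to\CH(\bw^a+\bw^b),\qquad x*y=p_*\big(\varepsilon\cdot\Kos(\mu^+)\cdot r^*(x\boxtimes y)\big).
$$
It is also defined on the nilpotent groups whenever $\bw^a$ or $\bw^b$ is $\bz$, and we only use it for them in this case. Replacing $\varepsilon$ by $\varepsilon'$ gives a second product $*'$. Unless we say otherwise, the statements in this section and the next hold for both products.

Stability has two consequences.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item A quotient of a stable representation is stable. So $\res(x*y)$ only depends on $x$ and $\beta=\res(y)$, and we denote it by $x*\beta$.
\item A stable representation has no non-zero unframed quotient. So $\res(x*h)=0$ for $h\in\CH^\flat_{\bn}$ with $\bn\neq\bz$.
\end{enumerate}
We define $\CH^+=(\CH,*)$ and $\CH^-=(\CH^{\nil},*')^{\mathrm{op}}$. The operator $\se(h)$ is $\beta\mapsto h*\beta$ on $K(\bw)$. The operator $\sff(h)$ on $K(\bw)$ is the adjoint of $\lambda\mapsto h*'\lambda$ on $K^{\nil}(\bw)$.

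Over $\BF$, the nilpotent and ordinary groups coincide, and these are the operators of \cite[Subsection 2.11]{N}. The only difference is that, in the raising operators, $h$ is multiplied by the unit $\sdet(q^{-1/2}\pi(\CK,\CK))$. Using $T_{\bw}$ in place of the full framing group is a free extension of scalars, and does not change any of the algebras considered.

\subsection{}
For $\bw=\bw_1+\bw_2$, consider the direct sum maps
$$
\oplus:\fX_{\bv_1,\bw_1}\times\fX_{\bv_2,\bw_2}\to\fX_{\bv_1+\bv_2,\bw}.
$$
We call the two summands $1$ and $2$, and let $\sigma$ be the cocharacter which rescales summand $1$. A \textbf{denominator} is a product of classes $\wb(U)$, for vector bundles $U$ of $\sigma$-weight $\pm1$. Its components of highest and lowest $\sigma$-weight are units, so it is not a zero divisor, and we invert such classes freely.

The preimage of $\fY$ under $\oplus$ is $\fY\times\fY$, and similarly for $\fN$. So, with $\gl(a,b)=\sum_iV_i^a/V_i^b$, we may define
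$$
\Delta(x)=\frac{\oplus^*(x)}{\wb\big(q\gl(1,2)+q\gl(2,1)\big)},\qquad x\in\CH^\flat(\bw).
$$
The denominator is the Koszul class of the off-diagonal blocks of $\mu$. Therefore $\Delta(\tau_g)=g\cdot\Kos(\mu)\boxtimes\Kos(\mu)$. For the same reason, the excess intersection formula shows that $\Delta(x)$ restricts to $\iota^*(\res x)$ on the product of the stable loci.

The following is a framed version of the usual bialgebra property of Hall algebras (see for instance \cite{P}).

\begin{lemma}\label{lem:mackey}
Let $x\in\CH^\flat(\bw^a)$ and $y\in\CH^\flat(\bw^b)$, and split $a=a_1\oplus a_2$ and $b=b_1\oplus b_2$. Then
$$
\Delta(x*y)=\sum\,(*\boxtimes*)\Big[\Delta(x)\boxtimes\Delta(y)\cdot\zeta(a_1,b_2)\,\zeta(a_2,b_1)\Big].
$$
The sum is over all splittings of the dimension vectors of $a$ and $b$. The first product multiplies $a_1$ with $b_1$, and the second multiplies $a_2$ with $b_2$.
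\end{lemma}

Each denominator inside the bracket divides a denominator pulled back from the target. So the formula may be read as an identity between non-localized classes, after multiplication by a common denominator.

\begin{proof}
Write $\nu=\arr-(1+q)\gl$, so that $\arr(a,b)$ is dual to the space of arrows from $a$ to $b$. Present $p$ as a proper $G_{\bv}$-equivariant map $Z\to M_{\bv,\bw}$, where $Z$ is a vector bundle over a product of Grassmannians. We apply the localization formula with supports (\cite{Th}) to the action of $\sigma$.

The components of $Z^\sigma$ are indexed by the splittings in the statement. Each is the product of the analogous spaces for $(a_1,b_1)$ and $(a_2,b_2)$. On such a component we collect three factors.

First, the relative conormal class of $p$ is $(\arr-\gl)(a,b)$. The localization formula contributes $\wb$ of its moving part
$$
(\arr-\gl)(a_1,b_2)+(\arr-\gl)(a_2,b_1).
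$$
Second, the moving part of $\mu^+$ vanishes on $Z^\sigma$. Its Koszul complex contributes $\wb$ of $q\gl(b_1,a_2)+q\gl(b_2,a_1)$. Third, passing from $\oplus^*$ to $\Delta$ on both sides contributes $\wb$ of
$$
-q\big(\gl(a_1,b_2)+\gl(b_2,a_1)+\gl(a_2,b_1)+\gl(b_1,a_2)\big).
$$
The three classes add up to $\nu(a_1,b_2)+\nu(a_2,b_1)$. The remaining factor $\varepsilon(a_1,b_2)\varepsilon(a_2,b_1)$ comes from the multiplicativity of $\varepsilon$.
\end{proof}

\subsection{}
For $x\in\CH^\flat(\bw)_{\bv}$, use the splitting $\bw=\bw+\bz$ and restrict the first summand to the stable locus. We define
$$
\rho_{\bn}(x)=\frac{\Delta(x)|_{\CM_{\bv-\bn,\bw}\times\fY_{\bn}}}{\zeta(1,2)},\qquad \rho(x)=\sum_{\bn}\rho_{\bn}(x).
$$
Thus $\rho_{\bz}=\res$. By Proposition \ref{prop:facts}(a) and Lemma \ref{lem:local}, $\rho_{\bn}(x)$ has an expansion
$$
\rho_{\bn}^\gamma(x)\in K^\flat(\bw)_{\bv-\bn}\wo\CH^\flat_{\bn}
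$$
in every direction $\gamma$. The map $\rho$ preserves the total degree. In the next statement, all Hall products with $\rho(x)$ are taken in its second tensor factor.

\begin{corollary}\label{cor:rho}
For $x\in\CH^\flat(\bw)$, $h\in\CH^\flat_{\bn}$ and $\beta\in K(\bw')$, we have
\begin{align}
\rho(x*h)&=\rho(x)*h,\label{eqn:rho module}\\
\iota^*(x*\beta)&=\zeta(1,2)\cdot\big(\rho(x)*\beta\big)\qquad\text{(for $x\in\CH(\bw)$)},\label{eqn:rho stab}\\
\iota^*\big(h*\vac_{\bw+\bw'}\big)&=\zeta(1,2)\cdot\big(\rho(h*1_{\bw})*\vac_{\bw'}\big),\label{eqn:rho vacuum}\\
\rho_{\bn}(h*1_{\bs^i})&=h\cdot\psi(\CK_i/u)^{-1}.\label{eqn:rho shapovalov}
\end{align}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:mackey} to $x*y$, with the framing of $x$ in summand $1$ and that of $y$ in summand $2$. Restrict summand $1$ to the stable locus. By (S2), only the terms with $b_1=0$ survive. In those terms $\zeta(a_1,b_2)=\zeta(1,2)/\zeta(1,a_2)$. Hence
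$$
\Delta(x*y)=\zeta(1,2)\cdot\big(\rho(x)*y\big),
$$
which gives \eqref{eqn:rho module} and \eqref{eqn:rho stab}.

By Lemma \ref{lem:mackey}, both sides of \eqref{eqn:rho vacuum} are the restriction to the stable loci of
$$
\sum(*\boxtimes*)\Big[\Delta(h)\boxtimes1_{\bw}\boxtimes1_{\bw'}\cdot\zeta\big(a_1,(0,W')\big)\,\zeta\big(a_2,(0,W)\big)\Big].
$$
Finally, the same lemma gives $\rho_{\bn}(h*1_{\bs^i})=h\cdot\zeta(2,1)/\zeta(1,2)$, where $1=(0,u)$ and $2=(\CK,0)$. Now \eqref{eqn:rho shapovalov} follows from \eqref{eqn:zeta 2}.
\end{proof}

\section{Windows}\label{sec:windows}

\subsection{}
We begin by expressing framed classes in terms of stable and unframed ones.

\begin{lemma}\label{lem:pbw}
For any $\BL_{\bw}$-linear section $\Psi$ of $\res$ which preserves dimension vectors, the following map is bijective:
$$
K^\flat(\bw)\otimes\CH^\flat\to\CH^\flat(\bw),\qquad\alpha\otimes h\mapsto\Psi(\alpha)*h.
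$$
\end{lemma}

\begin{proof}
By \eqref{eqn:rho module}, $\rho(\Psi(\alpha)*h)$ equals $\alpha\otimes h$ plus terms whose second factor has a larger dimension vector. This proves injectivity.

For surjectivity, let $S_{\bn}\subset\fY_{\bv,\bw}$ be the locus where the subrepresentation generated by $A(W)$ has codimension $\bn$. Consider the correspondence defining $\Psi(\alpha)*h$ for $h\in\CH_{\bn}$. Its image is the closed set $\bigcup_{\bn'\geq\bn}S_{\bn'}$. Away from the strata with $\bn'>\bn$, the subrepresentation $a$ is stable and is the one generated by $A(W)$. There $p$ is a closed embedding with image $S_{\bn}$.

For fixed $a$ and $b$, the section $\mu^+$ is linear in the off-diagonal arrows. Up to signs, its transpose is
$$
\Hom(V^a,V^b)\ni\phi\longmapsto(\phi X_e-X_e\phi,\ \phi Y_e-Y_e\phi,\ \phi A).
$$
This map is injective when $a$ is stable. So $\mu^+$ is a regular section there, and $S_{\bn}$ is the quotient by a unipotent group of a vector bundle over $\CM_{\bv-\bn,\bw}\times\fY_{\bn}$. By homotopy invariance and the K\"unneth formula, the classes $\Psi(\alpha)*h$ restrict to a spanning set of the $K$-theory of $S_{\bn}$. The localization sequence completes the proof. The nilpotent case is identical, because such an extension lies in $\fN$ if and only if $a$ and $b$ do.
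\end{proof}

\subsection{}
A \textbf{slope} is a vector $s\in\BR^I$ such that $s\cdot\bn\notin\BZ$ for all $\bn\in\nn\setminus\bz$. We also allow $s=\pm(\epsilon,\dots,\epsilon)$ with $\epsilon>0$ infinitesimal. The choice in \cite{N} is $-(\epsilon,\dots,\epsilon)$.

\begin{definition}
A class $x\in\CH^\flat(\bw)$ lies in the \textbf{window} of slope $s$ if, for all $\bn\neq\bz$, the second tensor factor of $\rho_{\bn}^+(x)$ only involves degrees $<-s\cdot\bn$, and that of $\rho^-_{\bn}(x)$ only involves degrees $>-s\cdot\bn$.

Let $\CC\subset\CH^\flat$ be a subalgebra which is graded by dimension vector and by degree. We call $\CC$ \textbf{admissible} if, for all $\bw$, every element of $K^\flat(\bw)$ has a lift $x\in\CH^\flat(\bw)$ such that all the expansions $\rho^\gamma(x)$ have coefficients in $\CC$.
\end{definition}

\begin{proposition}\label{prop:window}
Every $\alpha\in K^\flat(\bw)$ has a unique lift $\Psi(\alpha)$ in the window. If $\CC$ is admissible, then all the expansions of $\rho(\Psi(\alpha))$ have coefficients in $\CC$.
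\end{proposition}

\begin{proof}
Fix an admissible $\CC$, for example $\CH^\flat$ itself. Call $x$ good if all $\rho^\gamma(x)$ have coefficients in $\CC$. We start from a good lift $x$ of $\alpha$ and correct it for each $\bn\neq\bz$ in turn, in an order refining $<$.

Let $[\cdot]_>$ and $[\cdot]_<$ be the parts whose second factor has degree greater than, respectively smaller than, $-s\cdot\bn$. Since $\rho$ preserves the total degree, the degree of the second factor is bounded above in $\rho^+_{\bn}(x)$ and bounded below in $\rho_{\bn}^-(x)$. For the same reason, each degree occurs in only finitely many terms. So
$$
[\rho_{\bn}^+(x)]_>+[\rho^-_{\bn}(x)]_<=\sum_j\beta_j\otimes h_j
$$
is a finite sum, with $\beta_j\in K^\flat(\bw)$ and $h_j\in\CC_{\bn}$.

Choose good lifts $\tilde\beta_j$ of the $\beta_j$, and replace $x$ by $x-\sum_j\tilde\beta_j*h_j$. By \eqref{eqn:rho module}, the new class is good, and $\rho_{\bm}(x)$ is unchanged unless $\bm\geq\bn$. The new values of $\rho^+_{\bn}$ and $\rho_{\bn}^-$ are
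$$
[\rho_{\bn}^+(x)-\rho_{\bn}^-(x)]_<\qquad\text{and}\qquad[\rho_{\bn}^-(x)-\rho_{\bn}^+(x)]_>,
$$
as the window requires. After finitely many steps we obtain a good lift in the window.

For uniqueness, let $x\neq0$ lie in the window, with $\res(x)=0$. By Lemma \ref{lem:pbw}, $x$ is the image of some $\sum_{\bn\neq\bz}P_{\bn}$ with $P_{\bn}\in K^\flat(\bw)\otimes\CH^\flat_{\bn}$. If $\bn$ is minimal with $P_{\bn}\neq0$, then $\rho_{\bn}^+(x)=P_{\bn}=\rho_{\bn}^-(x)$. This contradicts the window condition.
\end{proof}

\subsection{}
The window is a graded $\BL_{\bw}$-submodule, so $\Psi$ is linear and preserves degrees. We regard
$$
J=\rho\circ\Psi=1+\sum_{\bn\neq\bz}J_{\bn}
$$
as a unitriangular matrix indexed by a basis of $K^\flat(\bw)$. The term $J_{\bn}$ lowers dimension vectors by $\bn$, and its expansions have entries in $\CH_{\bn}^\flat((u))_\gamma$.

Let $\CD^\flat$ be the subalgebra generated by the coefficients of $J$, for all $\bw$ and $\gamma$. By Proposition \ref{prop:window}, it is the smallest admissible subalgebra of $\CH^\flat$. In particular, it does not depend on the slope. We define $\CD^+$ to be $\CD$ for the product $*$, and $\CD^-$ to be the opposite of $\CD^{\nil}$ for the product $*'$.

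Let $x\in\CH^\flat(\bw)_{\bn}$. By Lemma \ref{lem:pbw}, it is the image of a unique element $P=\sum_{\bm\leq\bn}P_{\bm}$, with $P_{\bm}\in K^\flat(\bw)_{\bn-\bm}\otimes\CH^\flat_{\bm}$. Then \eqref{eqn:rho module} gives
\begin{equation}\label{eqn:birkhoff}
\rho(x)=J*P.
\end{equation}
The element $P$ is a Laurent polynomial in $u$, so it is the same in both expansions. Hence $P_{\bn}$ cancels when we subtract them:
\begin{equation}\label{eqn:jump}
\rho_{\bn}^+(x)-\rho_{\bn}^-(x)=\sum_{\bm<\bn}\big(J^+_{\bn-\bm}-J^-_{\bn-\bm}\big)*P_{\bm}.
\end{equation}
The next two propositions both follow from this identity.

\begin{proposition}\label{prop:generate}
The algebra $\CD^+$ is generated by the tautological classes. For every $\bn$, the quotient $\CH^\flat_{\bn}/\CD^\flat_{\bn}$ is annihilated by a product of factors $1-q^k$.
\end{proposition}

\begin{proof}
Let $\CT\subset\CH^+$ be the subalgebra generated by the tautological classes. For $\tau_g\in\CH(\bw)$, we have
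\begin{equation}\label{eqn:rho taut}
\rho_{\bn}(\tau_g)=\frac{g(V+\CK)}{\zeta(1,2)}\cdot1\boxtimes\Kos(\mu).
\end{equation}
Every expansion of this class has coefficients in $\CT$. By Proposition \ref{prop:facts}(b), $\CT$ is therefore admissible, so $\CD^+\subset\CT$.

We prove $\CT_{\bn}\subset\CD^+$ by induction on $\bn$. It suffices to treat the classes $\tau_g\in\CH_{\bn}$, with $\bn\neq\bz$. Choose $i$ with $n_i>0$, and let $x\in\CH(\bs^i)_{\bn}$ be the framed tautological class of the same $g$. By \eqref{eqn:rho taut},
$$
\rho_{\bn}(x)=\frac{\tau_g}{\wb(u/\CK_i)}.
$$
The constant term of this function is $\tau_g$ at $u=0$, and is $0$ at $u=\infty$. So the coefficient of $u^0$ on the left of \eqref{eqn:jump} is $\tau_g$. On the other hand, $P=J^{-1}*\rho(x)$ has coefficients in $\CT$. By induction, $P_{\bm}$ has coefficients in $\CD^+$ for $\bm<\bn$. Thus the right side of \eqref{eqn:jump} has coefficients in $\CD^+$, and $\tau_g\in\CD^+$.

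For the second statement, take $h\in\CH_{\bn}^\flat$ and $x=h*1_{\bs^i}$. By \eqref{eqn:rho shapovalov}, the coefficient of $u^0$ on the left of \eqref{eqn:jump} is
\begin{equation}\label{eqn:constant}
\big(q^{\frac{n_i}2}-q^{-\frac{n_i}2}\big)\,h .
\end{equation}
Hence $(1-q^{n_i})\CH^\flat_{\bn}\subset\sum_{\bm<\bn}\CD^\flat_{\bn-\bm}*\CH^\flat_{\bm}$, and we conclude by induction on $\bn$.
\end{proof}

\begin{proposition}\label{prop:vacuum}
Let $N$ be an $\BL$-module on which all $1-q^n$ act invertibly, and let $h\in\CH_{\bn}^\flat\otimes N$ be non-zero. Then $h*\vac\neq0$ in $K^\flat(\bw)\otimes N$ for some $\bw$.
\end{proposition}

\begin{proof}
The identities above are $\BL$-linear and hold coefficient by coefficient, so they remain true after tensoring with $N$. We use induction on $\bn$, the case $\bn=\bz$ being clear.

Suppose that $h*\vac=0$ for all framings. Choose $i$ with $n_i>0$ and put $x=h*1_{\bs^i}$. By \eqref{eqn:rho vacuum}, every coefficient of $\rho^\pm_{\bm}(x)$ annihilates $\vac_{\bw'}$ for all $\bw'$. The induction hypothesis gives $\rho^\pm_{\bm}(x)=0$ for $\bm<\bn$. Since $J$ is unitriangular, \eqref{eqn:birkhoff} implies that $P_{\bm}=0$ for $\bm<\bn$. So both sides of \eqref{eqn:jump} vanish. In particular \eqref{eqn:constant} is zero, and hence $h=0$.
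\end{proof}

\section{Stable envelopes and the quantum loop group}\label{sec:stable}

\subsection{}
Fix a slope $s$. We recall the properties of the stable envelope
$$
\Stab:K(\bw')\otimes K(\bw)\to K(\bw'+\bw)
$$
from \cite{OS} and \cite[Section 3]{N}. Given $\bv'$ and $\bv$, consider the $\sigma$-fixed components
$$
F_{\bn}=\CM_{\bv'-\bn,\bw'}\times\CM_{\bv+\bn,\bw}.
$$
The attracting set $\Attr(F_{\bn})$ consists of the stable representations in which $A(W')$ generates a subspace of dimension $\bv'-\bn$ that $B$ maps into $W'$. It is an affine bundle over $F_{\bn}$, and its conormal bundle along $F_{\bn}$ is $\nu(1,2)$. Let $k_-\leq k_+$ be the extreme $\sigma$-weights of $\zeta(1,2)$ on $F_{\bn}$. The components of $\zeta(1,2)$ in these two weights are units.

Let $\alpha\in K(\bw')_{\bv'}$ have degree $d$, and let $\beta\in K(\bw)_{\bv}$. The class $\Stab(\alpha\otimes\beta)$ has the following three properties.
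\begin{itemize}[leftmargin=*]
\item It is supported on the closed set $\bigcup_{\bn\geq\bz}\Attr(F_{\bn})$.
\item Its restriction to $F_{\bz}$ is $\zeta(1,2)\cdot\alpha\otimes\beta$.
\item For $\bn>\bz$, its restriction to $F_{\bn}$ has $\sigma$-weights in $d+s\cdot\bn+[k_-,k_+]$.
\end{itemize}
The map $\Stab'$ has the same properties with $\zeta'$ and $-s$ in place of $\zeta$ and $s$.

\begin{proposition}\label{prop:stab}
We have $\Stab(\alpha\otimes\beta)=\Psi(\alpha)*\beta$. Consequently, $\iota^*\circ\Stab=\zeta(1,2)\cdot J$, where the entries of $J$ act on $K(\bw)$ by the Hall product. The same holds for $\Stab'$, with the product $*'$ and the slope $-s$.
\end{proposition}

\begin{proof}
We check that $\Psi(\alpha)*\beta$ has the three properties above. The support property holds by the definition of the Hall product. By \eqref{eqn:rho stab}, the restriction to $F_{\bn}$ is
$$
\zeta(1,2)\cdot\big(\rho_{\bn}(\Psi(\alpha))*\beta\big),
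$$
which gives the second property. For $\bn>\bz$, the $\sigma$-weight of a term of $\rho_{\bn}^\pm(\Psi(\alpha))$ is $d$ minus the degree of its second factor. By the window condition, this weight is $>d+s\cdot\bn$ in the expansion $+$, and $<d+s\cdot\bn$ in the expansion $-$. After multiplication by $\zeta(1,2)$, the first expansion gives the lower bound in the third property, and the second gives the upper bound.

Let $\delta$ be the difference of the two classes. It comes from the $K$-theory of $\bigcup_{\bn\geq\bz}\Attr(F_{\bn})$, and we remove these strata one at a time, in an order refining $<$. When $\Attr(F_{\bn})$ is open in the remaining union, the class on it is pulled back from some class $\xi$ on $F_{\bn}$. Then $\delta|_{F_{\bn}}=\wb(\nu(1,2))\cdot\xi$.

If $\bn=\bz$, this restriction vanishes, so $\xi=0$. If $\bn>\bz$ and $\xi\neq0$, its extreme weights differ by at least $k_+-k_-$. This contradicts the third property, because $s\cdot\bn\notin\BZ$. So $\xi=0$ at every step, and the localization sequence gives $\delta=0$.
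\end{proof}

\subsection{}
The $R$-matrix is the operator $R_{\bw',\bw}=\Stab'^{\,T}\circ\Stab$ on a localization of $K(\bw')\otimes K(\bw)$, the transpose being taken for the Euler pairing. We use one further result from \cite{OS}, a consequence of the duality and the triangle lemma for stable envelopes:
\begin{equation}\label{eqn:fusion}
R_{\bw_1+\bw_2,\bw}\circ(\Stab\otimes\mathrm{Id})=(\Stab\otimes\mathrm{Id})\circ R_{\bw_1,\bw}\,R_{\bw_2,\bw}.
\end{equation}

Below, $J$ denotes the matrix for $K(\bw')$, the product $*$ and the slope $s$. Its entries act through $\se$. We write $J'$ for the matrix for $K^{\nil}(\bw')$, the product $*'$ and the slope $-s$. Its transpose $J'^{\,T}$ is a matrix on $K(\bw')$ whose entries act through $\sff$.

\begin{proposition}\label{prop:gauss}
We have
$$
R_{\bw',\bw}=J'^{\,T}\cdot D\cdot J,\qquad\text{where } D\text{ is multiplication by }\frac{\zeta(1,2)}{\zeta(2,1)}.
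$$
In every direction $\gamma$ for $T_{\bw'}$, the matrices $J'^{\,T}$, $D^{\pm1}$ and $J$ have coefficients in $\sff(\CD^-)$, $\CD^0$ and $\se(\CD^+)$, respectively.
\end{proposition}

\begin{proof}
Push-forward from $\fN$ to $\fY$ commutes with $\rho$, so it preserves windows. Hence $\iota^*\Stab'(\lambda)=\zeta'(1,2)\cdot J'\lambda$ for $\lambda\in K^{\nil}(\bw')\otimes K^{\nil}(\bw)$. By the localization formula and \eqref{eqn:zeta 1},
$$
(R\,\xi,\lambda)=(\Stab\xi,\Stab'\lambda)=\left(\frac{\zeta(1,2)\zeta'(1,2)}{\wb(\nu(1,2)+\nu(2,1))}\,J\xi,\ J'\lambda\right)=(DJ\xi,J'\lambda).
$$

The statements about the coefficients of $J$ and $J'$ hold by the definition of $\CD^\pm$. For $D$, restrict the first factor to the $\gamma$-fixed locus, using Lemma \ref{lem:local}. By \eqref{eqn:zeta 2} and the splitting principle, $D$ becomes a product of series $\psi(V_i/y)^{\pm1}$ and $\psi(W_i/y)^{\pm1}$. Here $V_i,W_i$ belong to the second factor, and $y$ runs over Chern roots of bundles on the first factor of non-zero $\gamma$-weight. So $D^{\pm1}$ has coefficients in $\CD^0$.
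\end{proof}

In particular, the expansions of the $R$-matrix preserve the integral lattices, and the following definition makes sense.

\begin{definition}\label{def:u}
Choose $\bw'$, a direction $\gamma$ for $T_{\bw'}$, a vector in $K(\bw')$, a covector in $K^{\nil}(\bw')$, and a monomial in the characters of $T_{\bw'}$. The corresponding coefficient of the $\gamma$-expansion of $R_{\bw',\bw}$, as $\bw$ varies, is an element of $\prod_{\bw}\End(K(\bw))$. We let $\UU$ be the $\BL$-algebra generated by all such coefficients, and by the coefficients of the two expansions of the central series $\psi(W_i/y)$.
\end{definition}

Over $\BF$, this is the quantum loop group of \cite[Definition 3.15]{N}.

\subsection{}
We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Parts (b) and (c) are Proposition \ref{prop:generate}. We prove here that $\UU$ equals the $\BL$-module $\UU'=\sff(\CD^-)\CD^0\se(\CD^+)$. The statement about intersections is proved after Theorem \ref{thm:ring}.

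We first show $\UU'\subset\UU$. Write $R_{\bm,\bm'}$ for the block of $R_{\bw',\bw}$ which maps $K(\bw')_{\bm'}$ to $K(\bw')_{\bm}$, and similarly for the other matrices. Proposition \ref{prop:gauss} reads
\begin{equation}\label{eqn:blocks}
R_{\bm,\bm'}=\sum_{\bk\leq\bm,\ \bk\leq\bm'}(J'^{\,T})_{\bm,\bk}\,D_{\bk}\,J_{\bk,\bm'}.
\end{equation}
For $\bw'=\bs^i$, we get $R_{\bz,\bz}=D_{\bz}=\psi(V_i/u)$. Hence $\CD^0\subset\UU$, and all $D_{\bk}^{\pm1}$ have coefficients in $\UU$.

The diagonal blocks of $J$ and $J'^{\,T}$ are identity matrices. So \eqref{eqn:blocks} expresses $D_{\bk}J_{\bk,\bm'}$ and $(J'^{\,T})_{\bm,\bk}D_{\bk}$ in terms of blocks of $R$ and of terms with smaller $\bk$. By induction on $\bk$, both $J$ and $J'^{\,T}$ have coefficients in $\UU$. This proves $\UU'\subset\UU$.

Conversely, the sum \eqref{eqn:blocks} is finite, so every expansion of every $R$-matrix has coefficients in $\UU'$. The module $\UU'$ is stable under the central generators. It remains to show that it contains every product $c_1\cdots c_r$ of matrix coefficients.

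Let $c_j$ be associated with $(\bw_j,\gamma_j)$. Multiplying $\gamma_j$ by a positive integer does not change the expansion, so we may assume that no two $\gamma_j$ have a weight in common. Put $\bw'=\sum_j\bw_j$ and $\gamma=(\gamma_1,\dots,\gamma_r)$. By \eqref{eqn:fusion}, the product $c_1\cdots c_r$ is a coefficient of the $\gamma$-expansion of
$$
R_{\bw_1,\bw}\cdots R_{\bw_r,\bw}=S^{-1}R_{\bw',\bw}\,S,
$$
where $S:\bigotimes_jK(\bw_j)\to K(\bw')$ is an iterated stable envelope.

For each of the stable envelopes that make up $S$, the composition $\iota^*\circ\Stab$ is triangular with diagonal $\zeta(1,2)$. So $S$ is invertible over $\BL((u))_\gamma$, by Lemma \ref{lem:local}. Conjugation by $S$ therefore preserves the matrices with entries in $\UU'((u))_\gamma$, and $c_1\cdots c_r\in\UU'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Up to a unit, the coefficient of $y^{-k}$ in the expansion of $\psi(V_i/y)$ at infinity is $(1-q^k)\wedge^kV_i$ plus a polynomial in lower exterior powers. The same holds for the other generators of $\CD^0$. So $\CD^0$ and $\CH^0$ agree once all $1-q^k$ are inverted. By Proposition \ref{prop:generate}, so do $\CD^\pm$ and $\CH^\pm$. Since $\UU=\UU'$, the image of \eqref{eqn:main} is $\UU_{\Bbbk}$.

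For injectivity, suppose that $\phi\neq0$ lies in the kernel. Choose a maximal pair $(\bn,\bm)$ for which $\phi$ has a non-zero component in $\CH^-_{\bn}\otimes\CH^0\otimes\CH^+_{\bm}\otimes\Bbbk$. Write this component as $\sum_\kappa c_\kappa\otimes\phi_\kappa$, where the $c_\kappa$ are distinct monomials in $\CH^0$ and $\phi_\kappa\in\CH^-_{\bn}\otimes\CH^+_{\bm}\otimes\Bbbk$. Let
$$
\xi_\kappa\in K^{\nil}(\bw_1)_{\bn}\otimes K(\bw_3)_{\bm}\otimes\Bbbk
$$
be the result of applying $\phi_\kappa$ to the two vacuum vectors, by $*'$ and $*$ respectively. Using Proposition \ref{prop:vacuum} twice, we choose $\bw_1$ and $\bw_3$ so that some $\xi_\kappa$ is non-zero.

Take any $\bp,\bw_2\in\nn$ and put $\bw=\bw_1+\bw_2+\bw_3$. Let $\gamma$ have weight $j$ on the $j$-th summand, and extend scalars to $\Bbbk((u))_\gamma$. We label the fixed components by triples of dimension vectors. By Lemma \ref{lem:local}, there are classes $\alpha$ in $K(\bw)$ and $\lambda$ in $K^{\nil}(\bw)$ with
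$$
\iota^*\alpha=\alpha_1\otimes1\otimes\vac\ \text{ on }(\bn,\bp,\bz),\qquad \iota^*\lambda=\vac\otimes\lambda_2\otimes\lambda_3\ \text{ on }(\bz,\bp,\bm),
$$
for arbitrary $\alpha_1,\lambda_2,\lambda_3$, and with zero restriction to all other components. We compute $(\phi\alpha,\lambda)=0$ by localization, using
$$
(\sff(h')\,c\,\se(h)\alpha,\lambda)=\big(c\cdot(h*\alpha),\,h'*'\lambda\big).
$$

Apply Lemma \ref{lem:mackey} to the splitting of $\bw$ into one summand and the other two. It shows that Hall multiplication cannot decrease any of the three dimension vectors. So only the components $\geq(\bn,\bp,\bm)$ contribute to the pairing. This forces $h'$ and $h$ to have dimension vectors at least $\bn$ and $\bm$. By maximality, only the terms $c_\kappa\otimes\phi_\kappa$ contribute, and only on the component $(\bn,\bp,\bm)$.

On that component, Lemma \ref{lem:mackey} gives
$$
\iota^*(h*\alpha)=\theta\cdot\alpha_1\otimes1\otimes(h*\vac),\qquad\iota^*(h'*'\lambda)=\theta'\cdot(h'*'\vac)\otimes\lambda_2\otimes\lambda_3.
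$$
Here $\theta$ and $\theta'$ are values of $\zeta$ and $\zeta'$, so they are invertible and independent of $h,h'$. The classes $\alpha_1,\lambda_2,\lambda_3$ are arbitrary and the pairings are perfect. Indexing the tautological bundles by the three summands, we conclude that
\begin{equation}\label{eqn:cartan relation}
\sum_\kappa c_\kappa(V_1+V_2+V_3,\ W_1+W_2+W_3)\cdot\xi_\kappa=0
\end{equation}
in $K^{\nil}(\bw_1)_{\bn}\otimes K(\bw_2)_{\bp}\otimes K(\bw_3)_{\bm}\otimes\Bbbk$.

Now let all entries of $\bp$ and $\bw_2-\bp$ be large. Restrict \eqref{eqn:cartan relation} to a fixed point of $\CM_{\bp,\bw_2}$ at which $X=Y=B=0$ and $A$ is a coordinate projection. There $V_2$ and $W_2-V_2$ are sums of disjoint sets of the variables $u_{ia}$. Consider the exterior powers of these two classes and of their duals, of order at most a fixed bound. They are algebraically independent over any ring of coefficients, because $\bp$ and $\bw_2-\bp$ are large.

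The exterior powers which occur in \eqref{eqn:cartan relation} differ from these by a unitriangular change of variables. So we may separate the monomials in the exterior powers. Each resulting equation has the form
$$
\sum_\kappa q^{\frac12(a_\kappa\cdot\bv+b_\kappa\cdot\bw)}\,\xi_\kappa=0,\qquad\bv=\bn+\bp+\bm,
$$
with distinct pairs $(a_\kappa,b_\kappa)\in\BZ^I\times\BZ^I$, and it holds for all large $\bp$ and $\bw_2-\bp$. The differences $q^{j/2}-q^{j'/2}$ with $j\neq j'$ are invertible in $\Bbbk$. By the Vandermonde determinant, all $\xi_\kappa$ vanish, which is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:integral}]
Identify $\UU_{\BF}$ with $\CH^-\otimes\CH^0\otimes\CH^+\otimes\BF$ by Theorem \ref{thm:ring}. Each tensor factor has an augmentation: we project $\CH^\pm$ to dimension $\bz$, and we set $V=W=0$ in $\CH^0$. Applying the augmentation to two of the factors projects $\UU_{\BF}$ onto the third. This projection maps $\UU=\UU'$ onto $\sff(\CD^-)$, $\CD^0$ or $\se(\CD^+)$, respectively, which gives the three intersections in (a).
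\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We first show that
\begin{equation}\label{eqn:reorder}
\UU=\se(\CD^+)\,\sff(\CD^-)\,\CD^0.
\end{equation}
Put $\UU_{\bn,\bm}=\sff(\CD^-_{\bn})\CD^0\se(\CD^+_{\bm})$. By Theorems \ref{thm:ring} and \ref{thm:integral}, $\UU$ is the direct sum of these modules. We have
$$
\psi(V_i/y)\,\se(h)=\se\big(h\,\psi(\CK_i/y)\big)\,\psi(V_i/y).
$$
By Theorem \ref{thm:integral}(b) and the projection formula, $\CD^+_{\bm}$ is stable under multiplication by $\Rep_{G_{\bm}}$. So $\CD^0$ can be moved to the right of $\se(\CD^+_{\bm})$.

Over $\BF$, the algebras $\CH^\pm$ are generated in dimensions $\bs^i$. Moreover, the commutator of a raising generator at $i$ and a lowering generator at $j$ lies in $\delta_{ij}\CH^0\otimes\BF$. These facts are \cite[Theorems 2.7 and 2.15]{N}. Therefore
$$
[\se(\CD^+_{\bm}),\sff(\CD^-_{\bn})]\ \subset\ \UU\cap\bigoplus_{\bk>\bz}\UU_{\bn-\bk,\bm-\bk}\otimes\BF\ =\ \bigoplus_{\bk>\bz}\UU_{\bn-\bk,\bm-\bk},
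$$
and \eqref{eqn:reorder} follows by induction. In particular, $\UU\vac\subset\BL_{\bw}\cdot\se(\CD^+)\vac$.

We may assume that $\Bbbk$ is the field in the statement. Let $\bn=\bw=\ell\bs^i$. For $h\in\CH_{\bn}$, let $F_h(z_1,\dots,z_\ell)$ be its push-forward to the smooth stack $\fX_{\bn}$, which is a symmetric Laurent polynomial. The open subset of $\CM_{\bn,\bn}$ where $A$ is invertible is the vector space of pairs $(X,Y)$. Inside it, the equation $B=0$ cuts out $\mu_{\bn,\bz}^{-1}(0)$. So the restriction of $\se(h)\vac$ to the origin of this vector space is a unit times $F_h(u_1,\dots,u_\ell)$. Let $\omega:K(\bw)_{\bn}\otimes\Bbbk\to\Bbbk$ denote restriction to this origin, followed by the specialization $u_a=q^a$.

Let $h$ be a product of tautological classes. By localization on the flag variety, $F_h$ is a sum over ordered partitions of the variables into blocks. The denominators in this sum are products of factors $1-z_a/z_b$ with $a\neq b$, which do not vanish at $z_a=q^a$. The Koszul complexes make each numerator divisible by $1-qz_b/z_a$ whenever the block of $a$ is no later than the block of $b$.

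The blocks cannot become strictly later all the way around the cycle $\BZ/\ell$. So in each term, one of these factors has $a\equiv b+1\pmod\ell$, and it vanishes at $z_a=q^a$. Hence $\omega$ annihilates the part of $\UU_{\Bbbk}\vac$ of dimension $\bn$.

On the other hand, let $h_0$ be the structure sheaf of the origin in $\fY_{\bn}$. Then $\omega(\se(h_0)\vac)$ is a unit times
$$
\prod_{e:i\to i}\ \prod_{a,b=1}^{\ell}\big(1-t_eq^{a-b}\big)\big(1-t_e^{-1}q^{1+a-b}\big).
$$
This is non-zero because $t_e^\ell\neq1$ for all loops $e$ at $i$. Thus $\se(h_0)\notin\UU_{\Bbbk}$.
\end{proof}

\begin{thebibliography}{COZZ}

\bibitem[AO]{AO} M. Aganagic, A. Okounkov, \emph{Quasimap counts and Bethe eigenfunctions}, Mosc. Math. J. 17 (2017).

\bibitem[B]{B} T. M. Botta, \emph{Framed cohomological Hall algebras and cohomological stable envelopes}, arXiv:2207.06280.

\bibitem[BD]{BD} T. M. Botta, B. Davison, \emph{Okounkov's conjecture via BPS Lie algebras}, arXiv:2312.14008.

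\bibitem[COZZ]{COZZ} Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[DF]{DF} J. Ding, I. Frenkel, \emph{Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$}, Comm. Math. Phys. 156 (1993).

\bibitem[FT]{FT} M. Finkelberg, A. Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. 5 (2019), 197--283.

\bibitem[HL]{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[JN1]{JN1} S. Jindal, A. Negu\c{t}, \emph{$K$-theoretic Hall algebras and Coulomb branches}, arXiv:2605.19487.

\bibitem[JN2]{JN2} S. Jindal, A. Negu\c{t}, \emph{The loop-nilpotent cohomological Hall algebra}, arXiv:2607.23544.

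\bibitem[MO]{MO} D. Maulik, A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem[MN]{MN} K. McGerty, T. Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018).

\bibitem[Me]{Me} A. Merkurjev, \emph{Equivariant $K$-theory}, in Handbook of $K$-theory, Springer, 2005.

\bibitem[Nak]{Nak} H. Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).

\bibitem[N]{N} A. Negu\c{t}, \emph{Quantum loop groups and $K$-theoretic stable envelopes}, arXiv:2303.12041.

\bibitem[O]{O} A. Okounkov, \emph{Nonabelian stable envelopes, vertex functions with descendents, and integral solutions of $q$-difference equations}, arXiv:2010.13217.

\bibitem[OS]{OS} A. Okounkov, A. Smirnov, \emph{Quantum difference equation for Nakajima varieties}, Invent. Math. 229 (2022).

\bibitem[P]{P} T. P\u{a}durariu, \emph{Generators for $K$-theoretic Hall algebras of quivers with potential}, Selecta Math. 30 (2024).

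\bibitem[SV1]{SV1} O. Schiffmann, E. Vasserot, \emph{The elliptic Hall algebra and the $K$-theory of the Hilbert scheme of $\mathbb{A}^2$}, Duke Math. J. 162 (2013).

\bibitem[SV2]{SV2} O. Schiffmann, E. Vasserot, \emph{Cohomological Hall algebras of quivers and Yangians}, arXiv:2312.15803.

\bibitem[Th]{Th} R. W. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992).

\bibitem[YZ]{YZ} Y. Yang, G. Zhao, \emph{The cohomological Hall algebra of a preprojective algebra}, Proc. Lond. Math. Soc. 116 (2018), 1029--1074.

\bibitem[Z]{Z} T. Zhu, \emph{Maulik-Okounkov quantum loop groups and Drinfeld double of preprojective $K$-theoretic Hall algebras}, arXiv:2511.02161.

\end{thebibliography}

\end{document}
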